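\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\rot}{\mathop{\rm rot}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\SVect}{\text{\upshape SVect}}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\STR}{{\mathbb S}^3}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

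\title[Local non-mixing via hyperbolic vortex lines]
{Local non-mixing of the 3D Euler equation\\ via hyperbolic vortex lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khesin, Kuksin and Peralta-Salas proved that a generic solution of the Euler
equation starting near a nondegenerate shear flow on $\STR$ keeps a positive
$C^k$-distance from all nearby steady states, for non-integer $k>10$. We give a
short proof of this theorem, valid for every non-integer $k>2$, and extend it to
$\T^3$. KAM theory is replaced by a single hyperbolic closed vortex line. A
generic initial condition has one, its period and multipliers are conserved, and
no nearby steady state has a vortex line of the same kind.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

An ideal fluid carries its vortex lines with it, and this limits the part of the
phase space that a solution of the Euler equation can visit. Khesin, Kuksin and
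Peralta-Salas used this fact to prove that the 3D Euler flow is not
mixing~\cite{KKP14}. They later showed that the phenomenon is local and
generic~\cite{KKP20}: most solutions that start near a nondegenerate shear flow
on the sphere approach neither this flow nor any steady state close to it. The
purpose of the present paper is to give an elementary proof of the local theorem.

Let $M$ be the round sphere $\STR$ or the flat torus $\T^3=(\R/2\pi\Z)^3$, and let
$\SVect^k(M)$ be the space of divergence-free vector fields of H\"older class
$C^k$. For non-integer $k>2$ the Euler equation
\[
\p_tu+\nabla_uu=-\nabla p\,,\qquad \diver u=0\,,
\]
has a unique local solution $\cS_t(v)\in\SVect^k(M)$ for each initial condition
$v$ in this space~\cite{EM70}. The only property of the evolution that our proof
uses is Helmholtz's law:
\begin{equation}\label{E:Helm}
\rot\cS_t(v)=(g_t)_*\rot v\,,
\end{equation}
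where the $C^2$ diffeomorphisms $g_t$, with $g_0=\mathrm{id}$, describe the motion
of the fluid particles. A field $u\in\SVect^2(M)$ is a \emph{stationary} (or
steady) flow if
\begin{equation}\label{E:Bern}
u\times\rot u=\nabla\cB
\end{equation}
for some function $\cB$, called its Bernoulli function. Then $\cB$ is of class
$C^2$, it is a first integral of $\rot u$, and $[u,\rot u]=0$;
see~\cite[Chapter~II]{AKh}.

Our results are the following. Nondegenerate shear flows are the steady states
described in Definition~\ref{D:shear}, and $B_\epsilon(u_0;k)$ is the open ball
in $\SVect^k(M)$ with centre $u_0$ and radius $\epsilon$.

\begin{theorem}\label{T:sphere}
Let $k>2$ be a non-integer and let $u_0\in\SVect^k(\STR)$ be a nondegenerate
shear flow. For all sufficiently small $\eta>0$ and $\epsilon>0$ there is an open
and dense subset $\cO$ of $B_\epsilon(u_0;k)$ with the following property. For
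each $v_0\in\cO$ there is $\delta>0$ such that
\[
\|\cS_t(v_0)-\widetilde u\|_{k}\ge\|\cS_t(v_0)-\widetilde u\|_{C^2}>\delta
\]
for every stationary flow $\widetilde u\in B_\eta(u_0;k)$ and every $t$ in the
interval of existence of the solution. The same $\delta$ serves for all initial
conditions in a neighbourhood of $v_0$.
\end{theorem}

\begin{theorem}\label{T:torus}
The same statement holds with $\T^3$ in place of $\STR$.
\end{theorem}

For $k>10$, and with the distance measured in $C^k$, Theorem~\ref{T:sphere}
is~\cite[Theorem~1.2]{KKP20}. Taking $\widetilde u=u_0$ in the two theorems
gives~\cite[Theorem~1.1]{KKP20}, which is stated for $k>5$. On the torus, only
this case $\widetilde u=u_0$ is treated in~\cite{KKP20}. Genericity has the same
meaning here as in the proof given there~\cite[Proposition~4.1]{KKP20}: the
conclusion holds on an open and dense set, and nothing is claimed about the
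remaining initial conditions.

The proof has two steps. First we show that the vorticity of a generic field near
$u_0$ has a hyperbolic closed orbit. To do so we break a resonant torus of
$\rot u_0$ with an explicit two-parameter perturbation and apply Sard's theorem.
Then we use that the period and multipliers of this orbit are conserved, so that
every $C^2$ limit point of the solution inherits them. On the sphere this is
impossible for a steady state near $u_0$, because its Bernoulli function would
have a critical point whose Hessian vanishes on a plane. On the torus we also
keep track of the homotopy class of the orbit.

The proof in~\cite{KKP20} also starts from a resonant torus, but it follows the
elliptic orbits born there and measures the volume of the knotted invariant tori
around them. It relies on KAM theory, Birkhoff normal forms, Robinson's genericity
theorem, a suspension theorem, a version of Vey's theorem in finite regularity,
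and a description of all steady states near $u_0$. None of these is needed when
one follows the hyperbolic orbits instead. On the other hand, we recover neither
the knotted tori nor that description.

Lowering the regularity in the non-mixing theorems was proposed
in~\cite[Problem~31]{KMS}. Cardona and Torres de Lizaur~\cite{CT} proved global
non-mixing in the $C^1$ topology by methods of contact geometry, in which
nondegenerate closed vortex lines serve as a robust obstruction.
Khesin~\cite{Kh24} gave a short proof of global non-mixing based on zeros of the
vorticity. He pointed out that the multipliers of these zeros are conserved
quantities, continuous in the $C^2$ norm of the velocity, and that the local
problem calls for other arguments. We apply his observation to closed vortex
lines. As multipliers require a $C^1$ vorticity, the range $1<k<2$ is outside our
method.

The dynamical ideas we use are classical. That nondegenerate periodic orbits
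obstruct first integrals goes back to Poincar\'e~\cite{Po}. Enciso and
Peralta-Salas~\cite{EP} used this principle to show that a locally generic field
in an axisymmetric toroidal domain is not conjugate to any steady state. The
construction of the orbit is the usual proof of the Poincar\'e--Birkhoff theorem
near an integrable twist map~\cite[Appendix~9]{Ar}, combined with a transversality
argument of Kupka--Smale type, cf.~\cite{Ro70}. We give these arguments in full.

{\it Notation.} The $C^k$ norm $\|\cdot\|_k$ is normalised so that
$\|\cdot\|_{C^2}\le\|\cdot\|_k$. We write $\mu$ for the volume form and $v^\flat$
for the $1$-form dual to $v$, so that $i_{\rot v}\mu=dv^\flat$. Superscripts denote
the components of a vector field in coordinates. Numbered statements
of~\cite{KKP20} refer to its arXiv version.

\section{Vortex lines, multipliers, and invariant sets}\label{S:inv}

For $v\in\SVect^2(M)$ let $\phi_v^s$ be the flow of the $C^1$ field $\rot v$. It
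preserves the volume. Recall that the solutions of an ODE, together with their
first derivatives in the initial conditions and parameters, depend continuously on
the right-hand side in the $C^1$ topology. In particular, $\phi_v^s(p)$ and
$D\phi_v^s(p)$ are continuous in $(v,s,p)$ when $v$ is measured in the $C^2$ norm.

\begin{definition}\label{D:saddle}
A \emph{saddle} of $v$ is a pair $(p,T)\in M\times(0,\infty)$ such that
$\phi_v^T(p)=p$ and the eigenvalues of $D\phi_v^T(p)$ are $1,\lambda,\lambda^{-1}$
with $\lambda>1$. For an integer $m\ge1$ we denote by $\cK_m$ the set of
$v\in\SVect^2(M)$ that have a saddle with $T\le m$ and $\lambda\ge1+1/m$.
\end{definition}

A hyperbolic closed vortex line with positive multipliers gives a saddle. We do
not ask that $T$ be the least period or that $\rot v(p)\ne0$, since these
conditions could be lost in a limit.

\begin{lemma}\label{L:closed}
The set $\cK_m$ is closed in the $C^2$ topology, and a solution of the Euler
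equation that starts in $\cK_m$ stays there.
\end{lemma}

\begin{proof}
Let $v_n\to v$ in $C^2$, where $v_n$ has a saddle $(p_n,T_n)$ as in the definition
of $\cK_m$. Along a subsequence, $(p_n,T_n)\to(p,T)\in M\times[0,m]$. By
continuity $\phi_v^T(p)=p$, and $D\phi^T_v(p)$ has eigenvalues
$1,\lambda,\lambda^{-1}$ with $\lambda\ge1+1/m$. In particular $T\ne0$, so
$v\in\cK_m$.

By~\eqref{E:Helm} we have $\phi^s_{\cS_t(v)}=g_t\circ\phi^s_v\circ g_t^{-1}$. Hence
a saddle $(p,T)$ of $v$ gives the saddle $(g_t(p),T)$ of $\cS_t(v)$, with the same
$\lambda$.
\end{proof}

\section{Shear flows and nearby steady states}\label{S:shear}

\subsection{Shear flows on the sphere and on the torus}
On $\T^3$ let $(\theta_1,\theta_2,\rho)$ be the standard coordinates. On
$\STR\subset\C^2$ we use the parametrisation
\[
\big(\sqrt\rho\,e^{i\theta_1},\sqrt{1-\rho}\,e^{i\theta_2}\big)\,,\qquad 0<\rho<1\,,
\]
which covers the complement of the circles $L_0=\{\rho=0\}$ and $L_1=\{\rho=1\}$.
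In both cases $\mu$ is a constant multiple of $d\theta_1\wedge d\theta_2\wedge d\rho$.
A \emph{shear flow} is a field
\[
u_0=U_1(\rho)\,\p_{\theta_1}+U_2(\rho)\,\p_{\theta_2}\in\SVect^k(M)\,.
\]
It is stationary, its Bernoulli function $\cB_0$ depends only on $\rho$, and its
vorticity has the form
\[
\rot u_0=f(\rho)\,\p_{\theta_1}+g(\rho)\,\p_{\theta_2}
\]
with $f,g\in C^1$; see Appendix~\ref{A:rot}.

\begin{definition}\label{D:shear}
A shear flow is \emph{nondegenerate} if the following two conditions hold.
\begin{enumerate}
\item On $\STR$, the critical set of $\cB_0$ is $L_0\cup L_1$, and the Hessian of
$\cB_0$ is nondegenerate on the planes normal to these circles. On $\T^3$, the
critical set of $\cB_0$ is a finite union of tori $\{\rho=\mathrm{const}\}$.
\item The twist $f'g-fg'$ does not vanish identically.
\end{enumerate}
\end{definition}

Every flow that is nondegenerate in the sense
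of~\cite[Definitions~3.2 and~3.5]{KKP20} satisfies these conditions. An example
from that paper is $u_0=(1+\rho)(\p_{\theta_1}-\p_{\theta_2})$ on $\STR$.

\subsection{Saddles of stationary flows}

\begin{lemma}\label{L:Hess}
If $(p,T)$ is a saddle of a stationary flow $u\in\SVect^2(M)$, then $p$ is a
critical point of its Bernoulli function $\cB$, and the Hessian $Q$ of $\cB$ at
$p$ vanishes identically on a two-dimensional subspace of $T_pM$.
\end{lemma}

\begin{proof}
Put $\omega=\rot u$ and $A=D\phi_u^T(p)$, and let $e_0,e_+$ be eigenvectors of $A$
with eigenvalues $1,\lambda$. The flow $\phi^s_u$ preserves $\omega$, $u$ and
$\cB$. So $A$ fixes $\omega(p)$ and $u(p)$, and both vectors are multiples of
$e_0$. From~\eqref{E:Bern} we get $\nabla\cB(p)=0$ and
\[
Q(e_0,e_0)=\big\langle\nabla_{e_0}u\times\omega(p)
+u(p)\times\nabla_{e_0}\omega\,,\,e_0\big\rangle=0\,.
\]
Taylor's formula, applied to $\cB\circ\phi^T_u=\cB$ at the critical point $p$,
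shows that $A$ preserves $Q$. Therefore $Q(e_+,e_+)=\lambda^2Q(e_+,e_+)$ and
$Q(e_0,e_+)=\lambda Q(e_0,e_+)$. As $\lambda>1$, the form $Q$ vanishes on the span
of $e_0$ and $e_+$.
\end{proof}

\begin{proposition}\label{P:steady}
Let $u_0$ be a nondegenerate shear flow on $\STR$. If $\eta$ is small enough, no
stationary flow $u$ with $\|u-u_0\|_{C^2}\le\eta$ has a saddle.
\end{proposition}

\begin{proof}
Suppose that stationary flows $u_n\to u_0$ in $C^2$ have saddles $(p_n,T_n)$, and
let $E_n\subset T_{p_n}\STR$ be the planes given by Lemma~\ref{L:Hess}. We may
assume that $(p_n,E_n)\to(p,E)$. By~\eqref{E:Bern}, the gradients of the Bernoulli
functions converge to $\nabla\cB_0$ in $C^1$. Hence $p\in L_0\cup L_1$, and the
Hessian of $\cB_0$ at $p$ vanishes on $E$.

Since $L_0\cup L_1$ is the whole critical set, $\cB_0$ attains its minimum on one
circle and its maximum on the other. Its Hessian at $p$ is thus definite on the
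normal plane. But two planes in a three-dimensional space have a line in common,
which is a contradiction.
\end{proof}

\section{Proof of the local non-mixing theorems}\label{S:proof}

In this section $k>2$ is a non-integer and $u_0\in\SVect^k(M)$ is a nondegenerate
shear flow.

\medskip
\noindent{\bf Step 1.} We show that saddles are generic near $u_0$, on either
manifold.

\begin{proposition}\label{P:generic}
Let $\cO$ be the set of fields in $B_\epsilon(u_0;k)$ that have a
$C^k$-neigh\-bour\-hood contained in some $\cK_m$. If $\epsilon$ is small enough,
then $\cO$ is open and dense in $B_\epsilon(u_0;k)$.
\end{proposition}

\begin{proof}
The set $\cO$ is open by definition, so only density has to be proved.

\smallskip
\noindent\emph{The return map.}
On an interval where the twist is nonzero, the direction of the vector $(f,g)$
turns strictly monotonically. Choose a value $\rho=c$ in this interval at which
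the direction is rational. Set $r=\rho-c$, and pass to new angles $(x,y)$ by a
matrix in $SL_2(\Z)$, so that
\[
\rot u_0=F(r)\,\p_x+G(r)\,\p_y\,,\qquad F(0)=0\,,\quad G(0)>0\,.
\]
This change preserves the twist, so $F'(0)\ne0$.

Let $\cA$ be the annulus $\{y=0,\ |r|\le r_0\}$, with $r_0$ small. If $v$ is
sufficiently $C^2$-close to $u_0$, then $\omega=\rot v$ satisfies
$\omega^y>G(0)/2$ in the region $|r|\le2r_0$. The vortex lines starting on $\cA$
then solve
\begin{equation}\label{E:ode}
\frac{dx}{dy}=\frac{\omega^x}{\omega^y}\,,\qquad
\frac{dr}{dy}=\frac{\omega^r}{\omega^y}\,,
\end{equation}
and remain in this region for $0\le y\le2\pi$. Denote by $X_v,R_v:\cA\to\R$ the
increments of $x$ and $r$ over this interval. The return map of $\omega$ is
\[
P_v(x,r)=\big(x+X_v(x,r),\ r+R_v(x,r)\big)\,,
\]
and for the shear flow we have $X_{u_0}=2\pi F/G$ and $R_{u_0}=0$.

\smallskip
\noindent\emph{The perturbation.}
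Take a smooth cut-off function $\chi$ supported near $0$, with $\chi(0)=1$, and
for $(a,b)\in\R^2$ set
\[
w_{a,b}=\chi(r)\,(a\sin x-b\cos x)\,\p_y\,.
\]
This field is smooth, and it is divergence-free because its coefficient does not
depend on $y$. By Appendix~\ref{A:rot}, on the torus $\{r=0\}$ we have
\begin{equation}\label{E:normal}
(\rot w_{a,b})^r=\kappa\,(a\cos x+b\sin x)
\end{equation}
with a constant $\kappa\ne0$. Consider the $C^1$ map
\[
\Phi_v(x,r,a,b)=\big(X_{v+w_{a,b}}(x,r),\ R_{v+w_{a,b}}(x,r)\big)\,.
\]
For the field $u_0+w_{a,b}$, the solution of~\eqref{E:ode} starting at $(x,0)$
stays within $O(|a|+|b|)$ of that point. So~\eqref{E:normal} gives
\[
R_{u_0+w_{a,b}}(x,0)=\frac{2\pi\kappa}{G(0)}\,(a\cos x+b\sin x)+O(a^2+b^2)\,,
\]
and therefore
\[
D\Phi_{u_0}(x,0,0,0)=\frac{2\pi}{G(0)}
\begin{pmatrix}0&F'(0)&*&*\\ 0&0&\kappa\cos x&\kappa\sin x\end{pmatrix}.
\]
This matrix has rank $2$ for every $x$. By continuity and compactness we can fix
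first $r_0$ and then $\epsilon$ so small that, for all $v\in B_\epsilon(u_0;k)$:
\begin{enumerate}
\item[(i)] $D\Phi_v(x,r,0,0)$ has rank $2$ at every point of $\cA$;
\item[(ii)] $\p_rX_v$ does not vanish on $\cA$, and $X_v$ is positive on one
boundary circle of $\cA$ and negative on the other.
\end{enumerate}

\smallskip
\noindent\emph{Making the fixed points nondegenerate.}
Fix $v_1\in B_\epsilon(u_0;k)$, and let $W$ be the open set of those $(a,b)$ for
which $v_1+w_{a,b}\in B_\epsilon(u_0;k)$. Since $w_{a,b}$ is linear in $(a,b)$,
property (i) says that $\Phi_{v_1}$ is a submersion on $(\operatorname{int}\cA)\times W$.
Its zero set $Z$ is thus a $C^1$ surface. By Sard's theorem~\cite{Sa}, the
critical values of a $C^1$ map between surfaces have measure zero. So the
projection $Z\to W$ has regular values $(a,b)$ arbitrarily close to $0$.

Take such a value, put $v=v_1+w_{a,b}$, and drop the subscript $v$ from $X,R,P$.
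The kernel of the differential of the projection at a point of $Z$ is the kernel
of the matrix $\p(X,R)/\p(x,r)=DP-I$. Hence
\begin{equation}\label{E:nondeg}
\det(DP-I)\ne0\quad\text{wherever}\quad X=R=0\,.
\end{equation}
It suffices to prove that $v\in\cO$.

\smallskip
\noindent\emph{Finding a hyperbolic fixed point.}
By (ii), the set $\Gamma=\{X=0\}$ is a $C^1$ graph $r=\sigma(x)$ in the interior
of $\cA$. Its image $P(\Gamma)$ is the graph $r=\sigma(x)+h(x)$, where
$h(x)=R(x,\sigma(x))$. The vortex lines joining $\Gamma$ to $P(\Gamma)$ sweep out a
cylinder on which $dv^\flat=i_\omega\mu$ vanishes. By Stokes' theorem, $v^\flat$
has the same integral over both curves. Applying Stokes' theorem again, now in
the section $\{y=0\}$, we obtain
\[
\int_0^{2\pi}\!\int_{\sigma(x)}^{\sigma(x)+h(x)}\omega^y\big|_{y=0}\;dr\,dx=0\,.
\]
As $\omega^y>0$, the function $h$ has a zero.

Since $\sigma'=-\p_xX/\p_rX$, along $\Gamma$ we have
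\[
\det(DP-I)=\p_xX\,\p_rR-\p_rX\,\p_xR=-(\p_rX)\,h'\,.
\]
By~\eqref{E:nondeg} all zeros of the periodic function $h$ are simple, so the sign
of $h'$ alternates from each zero to the next. The sign of $\p_rX$ is constant.
Consequently there is a point $p\in\Gamma$ at which
\begin{equation}\label{E:hyp}
X=R=0\,,\qquad \det(DP-I)<0\,.
\end{equation}
The characteristic polynomial of $DP(p)$ is negative at $1$, so it has a root
$\lambda>1$. Let $T$ be the return time of $p$. The map $D\phi^T_v(p)$ fixes
$\omega(p)$, acts as $DP(p)$ on the quotient by $\omega(p)$, and has determinant
$1$. Its eigenvalues are therefore $1,\lambda,\lambda^{-1}$, and $(p,T)$ is a
saddle.

Finally, by the implicit function theorem a point satisfying~\eqref{E:hyp}
persists under $C^1$-small changes of $(X,R)$. It thus persists under $C^2$-small
changes of $v$, with $T$ and $\lambda$ changing little. So a neighbourhood of $v$
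lies in one set $\cK_m$, that is, $v\in\cO$.
\end{proof}

\noindent{\bf Step 2.} We combine Proposition~\ref{P:generic} with the results of
Sections~\ref{S:inv} and~\ref{S:shear}.

\begin{proof}[Proof of Theorem~\ref{T:sphere}]
Take $\eta$ as in Proposition~\ref{P:steady}, and $\epsilon$, $\cO$ as in
Proposition~\ref{P:generic}. Let $\cE$ be the $C^2$-closure of the set of
stationary flows in $B_\eta(u_0;k)$. As $k>2$, it is compact by the
Arzel\`a--Ascoli theorem. Equation~\eqref{E:Bern} passes to $C^2$ limits, so $\cE$
consists of stationary flows $u$ with $\|u-u_0\|_{C^2}\le\eta$. By
Proposition~\ref{P:steady} it is disjoint from each of the closed sets $\cK_m$,
whence
\[
\delta_m:=\dist_{C^2}(\cE,\cK_m)>0\,.
\]
If $v_0\in\cO$, a neighbourhood of $v_0$ lies in some $\cK_m$. By
Lemma~\ref{L:closed}, all solutions starting in this neighbourhood remain in
$\cK_m$. The theorem follows with $\delta=\delta_m/2$.
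\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:torus}]
The field $\rot u_0$ is constant on each of the finitely many critical tori of
$\cB_0$, while infinitely many rational directions are available in Step~1. Choose
$c$ so that $\rot u_0|_{\rho=c}$ is not parallel to any nonzero value of
$\rot u_0$ on these tori. Let $\ell\in2\pi\Z^3\setminus\{0\}$ be the homotopy class
of the $y$-circle, written as the displacement of its lift to $\R^3$. It is
parallel to $\rot u_0|_{\rho=c}$.

Call a saddle $(p,T)$ of $v$ \emph{admissible} if $T\le4\pi/G(0)$ and the loop
$\phi_v^s(p)$, $0\le s\le T$, has class $\ell$. Redefine $\cK_m$ using admissible
saddles only. Lemma~\ref{L:closed} remains true, because the class of a loop is
preserved by uniform limits and by the maps $g_t$, which are homotopic to the
identity. Proposition~\ref{P:generic} remains true as well: the saddles found
there are admissible, since $\omega^y>G(0)/2$ and $X=R=0$.

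It remains to replace Proposition~\ref{P:steady}. Suppose that stationary flows
$u_n\to u_0$ in $C^2$ have admissible saddles $(p_n,T_n)$. We may assume that
$(p_n,T_n)\to(p,T)$. By Lemma~\ref{L:Hess}, $p$ is a critical point of $\cB_0$.
The loop $\phi^s_{u_0}(p)$, $0\le s\le T$, has class $\ell$ and constant velocity,
so $T\rot u_0(p)=\ell$. This contradicts the choice of $c$. Thus, for small
$\eta$, no stationary flow $u$ with $\|u-u_0\|_{C^2}\le\eta$ has an admissible
saddle, and the proof of Theorem~\ref{T:sphere} applies unchanged.
\end{proof}

\begin{remark}
To keep a solution away from $u_0$ alone, as in~\cite[Theorem~1.1]{KKP20},
conservation of energy is enough. The condition $\|v_0\|_{L^2}\ne\|u_0\|_{L^2}$ is
open and dense, and
\[
\|\cS_t(v_0)-u_0\|_{L^2}\ge\big|\,\|v_0\|_{L^2}-\|u_0\|_{L^2}\big|\,.
\]
This argument does not give Theorems~\ref{T:sphere} and~\ref{T:torus}, since the
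multiples of $u_0$ are steady states that realise all nearby energies.
\end{remark}

\appendix

\section{The vorticity of fields tangent to the tori}\label{A:rot}

The metric of $\STR$ is
\[
\rho\,d\theta_1^2+(1-\rho)\,d\theta_2^2+\frac{d\rho^2}{4\rho(1-\rho)}\,,
\]
and that of $\T^3$ is $d\theta_1^2+d\theta_2^2+d\rho^2$. Let $(x,y,r)$ be either
$(\theta_1,\theta_2,\rho)$ or the coordinates of Step~1. In all cases the
coefficients of the metric depend only on $r$, the vector $\p_r$ is orthogonal to
$\p_x$ and $\p_y$, and $\mu=\mu_0\,dx\wedge dy\wedge dr$ with a constant
$\mu_0\neq0$. If $w$ is tangent to the tori $\{r=\mathrm{const}\}$, then
$w^\flat=\alpha_1dx+\alpha_2dy$, and the identity $i_{\rot w}\mu=dw^\flat$ gives
\[
\mu_0\rot w=-(\p_r\alpha_2)\,\p_x+(\p_r\alpha_1)\,\p_y
+(\p_x\alpha_2-\p_y\alpha_1)\,\p_r\,.
\]

For a shear flow, $\alpha_1$ and $\alpha_2$ depend only on $r$. Then $\rot w$ has
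the form stated in Section~\ref{S:shear}, and $w\times\rot w$ is $\p_r$ times a
function of $r$, hence the gradient of a function of $r$.

For $w=\psi(x,r)\,\p_y$, the coefficient $\alpha_1$ does not depend on $y$, and
$\alpha_2=|\p_y|^2\psi$. So $(\rot w)^r=\mu_0^{-1}|\p_y|^2\,\p_x\psi$. This
gives~\eqref{E:normal}, where $\kappa$ is the value of $\mu_0^{-1}|\p_y|^2$ at
$r=0$.

\end{document}
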